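\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title[Second LDP for fractional diffusion equations]{The second Large Deviation Principle for stochastic fractional diffusion equations with non-Lipschitz drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
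We prove a second Large Deviation Principle for fractional diffusion equations on the torus, with a drift that behaves like $c_\pm|u|^\gamma$ at zero and a small space-time white noise. It holds for every order $\sigma>1/2$ of the diffusion, every $\gamma\in(0,1)$ and every continuous initial datum. The action of a solution of the unperturbed equation is a constant times the space-time measure of its zero set. The constant is the value of a stationary control problem on the line, and it is positive if and only if $c_+c_->0$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behaviour as $\eps\to0$ of the equation
\begin{equation}\label{eq:SPDE}
\partial_t u^\eps+(-\Delta)^\sigma u^\eps=b(u^\eps)+\eps\xi,\qquad (t,x)\in\OO\coloneqq[0,T]\times\T,
\end{equation}
with initial datum $u_0\in C(\T)$. Here $\T=\R/\mathbb Z$, $\sigma>1/2$, $T<\infty$ is arbitrary and $\xi$ is a space-time white noise. The drift is allowed to have a Peano point at the origin. More precisely, we fix $\gamma\in(0,1)$ and assume:
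\begin{itemize}
\item \textbf{(H)}: $b:\R\to\R$ is locally Lipschitz on $\R\setminus\{0\}$, satisfies $|b(u)-b(v)|\le C(|u-v|^\gamma+|u-v|)$, and $b(u)/|u|^\gamma\to c_\pm\in\R$ as $u\to0^\pm$.
\end{itemize}
We write $b_0(u)\coloneqq c_\pm|u|^\gamma$ for $\pm u\ge0$. Equation \eqref{eq:SPDE} has a probabilistically weak mild solution in $\X\coloneqq C(\OO)$, unique in law. In contrast, the set
\[
\Sigma\coloneqq\Big\{\varphi\in\X:\ \varphi_t=e^{tA}u_0+\int_0^te^{(t-s)A}b(\varphi_s)\,ds\Big\},\qquad A\coloneqq-(-\Delta)^\sigma,
\]
of solutions to the unperturbed equation may be infinite. For $\varphi\in\X$ let $N_\varphi\coloneqq\{(t,x)\in\OO:\varphi(t,x)=0\}$, and let $|N_\varphi|$ be its Lebesgue measure. We prove:

\begin{thm}\label{thm:LDP}
Assume (H) and set
\[
\kappa\coloneqq\frac{2(2\sigma+1)(1-\gamma)}{(2\sigma+1)(1-\gamma)+4\sigma\gamma}\in(0,2).
\]
The laws of $u^\eps$ satisfy a Large Deviation Principle on $\X$ with rate $\eps^\kappa$ and action functional
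\begin{equation}\label{eq:action}
S(\varphi)=\lambda\,|N_\varphi|\quad\text{if }\varphi\in\Sigma,\qquad S(\varphi)=+\infty\quad\text{otherwise.}
\end{equation}
The constant $\lambda=\lambda(\sigma,\gamma,c_+,c_-)\in[0,\infty)$ is given by Definition \ref{def:lambda}. It is positive if and only if $c_+c_->0$.
\end{thm}

Pappalettera \cite{Pa22} proved the Freidlin--Wentzell principle, with rate $\eps^2$, for equations in Hilbert spaces with continuous drift. His nonlinear example is \eqref{eq:SPDE} with $b(u)=|u|^\gamma$. The action functional obtained there vanishes on all of $\Sigma$, and the problem of a second principle, able to distinguish among the elements of $\Sigma$, is mentioned and left aside. Theorem \ref{thm:LDP} solves this problem for that example, in the whole range of $\sigma$ and $\gamma$.

In finite dimension the question goes back to the selection theorem of Bafico and Baldi \cite{BB82}. For the scalar equation with drift $\operatorname{sgn}(x)|x|^\gamma$, Gradinaru, Herrmann and Roynette \cite{GHR01} and Herrmann \cite{He01} found a second principle with rate $\eps^{2(1-\gamma)/(1+\gamma)}$. Its action is the time spent at the origin multiplied by the first eigenvalue of a Schr\"odinger operator. This was extended to homogeneous gradient drifts in $\R^d$ in \cite{BGL25}, following Pappalettera's treatment of the radial case, and stretched exponential estimates for fractional noise are in \cite{GM24}. In infinite dimension, second order Large Deviations were studied for conservation laws in \cite{Ma10}, and selection with Large Deviations for transport equations in \cite{CLP25}. To our knowledge, no second principle was known for the Peano phenomenon of a parabolic equation.

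Two features of Theorem \ref{thm:LDP} have no counterpart in \cite{GHR01,He01}. The waiting time is replaced by a space-time volume, which may be bounded by a free boundary (Section \ref{sec:appl}). Moreover, for the drift $\operatorname{sgn}(u)|u|^\gamma$ of those works the constant $\lambda$ vanishes, because the solution can stay near zero by following small oscillating steady states. When $\lambda=0$ the theorem says that no solution is penalized at rate $\eps^\kappa$; we do not study slower rates.

The spectral method of \cite{GHR01,BGL25} relies on a discrete spectrum, whereas \eqref{eq:SPDE} becomes a problem in infinite volume. Indeed, as in \cite{DF14}, there is a scale at which noise and drift balance. Here it is a cell of width $\ell$ and duration $\ell^{2\sigma}$, where $\ell^{2\sigma+1}=\eps^\kappa$, and each cell in $N_\varphi$ costs $\lambda$. (A similar count of cells governs small ball probabilities \cite{AJM21}.) To obtain matching constants we use the variational formula of \cite{BD98,BD00}, and we turn a nearly optimal control on the torus into a stationary one on the line by De Giorgi's slicing argument \cite[Chapter 19]{DM93}. The difficulty is that we only know the solution to be smaller than a fixed $\delta$, whereas the slicing requires it to be of the size of a power of $\eps$. This gap is closed by a nonlinear coercivity estimate, Theorem \ref{thm:coercive}. The proof of Theorem \ref{thm:LDP} does not use the maximum principle, which fails for $\sigma>1$.

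Section \ref{sec:LD} collects the tools from Large Deviations, and Section \ref{sec:notation} introduces the scaling and the constant $\lambda$. Section \ref{sec:det} is deterministic: it contains the coercivity estimate and a description of the sets $N_\varphi$. Theorem \ref{thm:LDP} is proved in Section \ref{sec:main}, and some consequences are drawn in Section \ref{sec:appl}.

\section{Large Deviations}\label{sec:LD}

Our terminology is that of \cite{Pa22}; see \cite{DZ} for the general theory. An \emph{action functional} is a map $S:\X\to[0,\infty]$ with compact sublevels.

\begin{definition}
Probability measures $\mu^\eps$ on $\X$ satisfy a Large Deviation Principle (LDP) with rate $a_\eps\to0$ and action functional $S$ if, for all open $O$ and closed $F$,
\[
\liminf_{\eps\to0}a_\eps\log\mu^\eps(O)\ge-\inf_OS,\qquad\limsup_{\eps\to0}a_\eps\log\mu^\eps(F)\le-\inf_FS.
\]
\end{definition}

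Let $B_\delta(\varphi)$ be the open ball of $\X$ with centre $\varphi$ and radius $\delta$.

\begin{lem}\label{lem:criterion}
Let $\Sigma\subseteq\X$ be compact and let $S:\X\to[0,\infty]$ be infinite outside $\Sigma$. Suppose that for all $\delta>0$ and $\varphi\in\Sigma$
\begin{align}
\lim_{\eps\to0}a_\eps\log\mu^\eps(\operatorname{dist}(\cdot,\Sigma)\ge\delta)&=-\infty,\label{eq:conc}\\
\liminf_{\eps\to0}a_\eps\log\mu^\eps(B_\delta(\varphi))&\ge-S(\varphi),\label{eq:LB}\\
\lim_{\delta'\to0}\limsup_{\eps\to0}a_\eps\log\mu^\eps(B_{\delta'}(\varphi))&\le-S(\varphi).\label{eq:UB}
\end{align}
Then $S$ is an action functional and the LDP holds.
\end{lem}

\begin{proof}
The bound for open sets follows from \eqref{eq:LB}. Applied to $B_{\delta'}(\varphi)$ and combined with \eqref{eq:UB}, it shows that $S$ is lower semicontinuous on $\Sigma$. For a closed set $F$, cover $F\cap\Sigma$ by finitely many balls that are nearly optimal in \eqref{eq:UB}. The rest of $F$ is at positive distance from $\Sigma$, and \eqref{eq:conc} applies to it.
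\end{proof}

Both local bounds will come from the following formula.

\begin{thm}[{\cite{BD98}, \cite[Theorem 3.6]{BD00}}]\label{thm:BD}
Let $W$ be a cylindrical Wiener process on $L^2(\T)$, with respect to a filtration satisfying the usual conditions. For every bounded Borel functional $\Phi$ of $(W_t)_{t\le T}$,
\[
-\log\EE\, e^{-\Phi(W)}=\inf_h\EE\Big[\Phi\Big(W+\int_0^\cdot h_s\,ds\Big)+\frac12\int_\OO h^2\Big],
\]
where $h$ runs over the progressively measurable elements of $L^2(\Omega\times\OO)$.
\end{thm}

\section{Notation and preliminaries}\label{sec:notation}

Points of space-time are denoted by $z=(t,x)$, and $\T$ is identified with $[0,1)$ when convenient. We write $\|\cdot\|_{\Omega,R}$ for the norm of $L^2(\Omega\times R)$, and $\|\cdot\|_2$ for the $L^2$ norm in space-time. Set
\[
q\coloneqq\frac{2\sigma}{1-\gamma},\qquad\beta\coloneqq\gamma q=q-2\sigma,\qquad D\coloneqq2\sigma+1,\qquad\nu\coloneqq D+2\beta,\qquad\ell\coloneqq\eps^{2/\nu}.
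\]
Then $\eps^\kappa=\ell^D$ and $b_0(\ell^qv)=\ell^\beta b_0(v)$. For a field $f$ on $\R^2$ we put $f_\ell(t,x)\coloneqq f(t/\ell^{2\sigma},x/\ell)$.

\subsection{The linear equation}
Let $P\coloneqq\partial_t-A$, on the torus or on the line. The heat kernel on the line is $p_t(x)=t^{-1/2\sigma}p_1(t^{-1/2\sigma}x)$, where $\int p_1=1$, and $p_1$ and its derivatives are $O((1+|x|)^{-1-2\sigma})$. In particular $e^{tA}$ is bounded on $L^\infty$ uniformly in $t$. If $\psi$ is bounded and vanishes near $x$, then
\begin{equation}\label{eq:tail}
A\psi(x)=a_\sigma\int_\R\psi(x+y)|y|^{-1-2\sigma}dy,\qquad\text{with }a_\sigma=0\iff\sigma\in\N.
\end{equation}
If $Pw=F$ on $\OO$ and $w(0)=0$, then
\begin{equation}\label{eq:maxreg}
\|\partial_tw\|_2^2+\|Aw\|_2^2\le\|F\|_2^2.
\end{equation}
Since $\sigma>1/2$, on every bounded rectangle we have, for some $\alpha>0$,
\begin{equation}\label{eq:embed}
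H^1(I;L^2(J))\cap L^2(I;H^{2\sigma}(J))\hookrightarrow C^\alpha(\overline{I\times J}).
\end{equation}
Hence the map $F\mapsto w$ is compact from $L^2(\OO)$ to $\X$.

\subsection{Stochastic convolutions}
Let $W_A$ solve $PW_A=\xi$ on $\OO$ with $W_A(0)=0$. It is a Gaussian element of $\X$, so $\|W_A\|_\infty$ has Gaussian tails by Fernique's theorem \cite{DPZ}.

\begin{lem}\label{lem:conc}
The set $\Sigma$ is compact, and the laws of $u^\eps$ satisfy \eqref{eq:conc} with $a_\eps=\eps^\kappa$.
\end{lem}

\begin{proof}
Suppose that $u_n=e^{\cdot A}u_0+\int_0^\cdot e^{(\cdot-s)A}b(u_n(s))ds+y_n$ with $y_n\to0$ in $\X$. The sequence $(u_n)$ is bounded by Gronwall's lemma, hence relatively compact, and its limit points lie in $\Sigma$. So $\Sigma$ is compact, and for every $\delta>0$ there is $\delta'>0$ such that $\eps\|W_A\|_\infty\le\delta'$ implies $\operatorname{dist}(u^\eps,\Sigma)<\delta$. The claim follows because $\kappa<2$.
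\end{proof}

Let $\eta$ be a white noise on $\R^2$ with respect to a filtration $(\mathcal F_t)_{t\in\R}$. For $\mu>0$ let $Y_\mu$ be the convolution of $\eta$ with $\one_{t>0}e^{-\mu t}p_t(x)$. It is a stationary Gaussian field, and
\begin{equation}\label{eq:Y}
PY_\mu=\eta-\mu Y_\mu,\qquad\EE\,Y_\mu(0)^2=C\mu^{-1+1/(2\sigma)}.
\end{equation}
We write $G(t,x)\coloneqq\one_{t>0}e^{-t}p_t(x)\in L^1\cap L^2(\R^2)$ and $Z\coloneqq Y_1=G*\eta$.

Given $\eta$, we realize the noise on the torus as the restriction of $\ell^{-D/2}\eta_\ell$ to $[0,T]\times[0,1)$, with filtration $(\mathcal F_{t/\ell^{2\sigma}})$. Let $Z^\eps$ be the solution on $\OO$ of
\begin{equation}\label{eq:Zeps}
P(\ell^qZ^\eps)=\eps\xi-\ell^\beta Z^\eps,\qquad Z^\eps(0)=0.
\end{equation}

\begin{lem}\label{lem:Z}
We have $\|\ell^qZ^\eps\|_\infty\le C\eps\|W_A\|_\infty$, and $\|Z^\eps-Z_\ell\|_{\Omega,\OO}\to0$ as $\eps\to0$.
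\end{lem}

\begin{proof}
The first claim follows from $(P+\ell^{-2\sigma})(\ell^qZ^\eps-\eps W_A)=-\ell^{-2\sigma}\eps W_A$. For the second, fix $t>0$ and $x\in(0,1)$. The variables $Z_\ell(t,x)$ and $Z^\eps(t,x)$ are the Wiener integrals, against the same white noise, of $G(s,y)$ and of
\[
\one_{\{s<t/\ell^{2\sigma},\ x-1<\ell y<x\}}\sum_{n\in\mathbb Z}G(s,y+n/\ell).
\]
The latter function converges pointwise to $G$. By Parseval's identity its squared norm is at most $\frac\ell2\sum_n(1+|2\pi\ell n|^{2\sigma})^{-1}$, which tends to $\|G\|_2^2$. Hence it converges to $G$ in $L^2$. We conclude by dominated convergence in $(t,x)$.
\end{proof}

\subsection{Controlled equations}
By mollification we choose Lipschitz functions $b^\eps$ with $\|b-b^\eps\|_\infty\le e^{-1/\eps^2}$. A \emph{control} is a progressively measurable $k\in L^2(\Omega\times\OO)$, and $u^{\eps,k}$ denotes the strong solution of
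\[
Pu=b^\eps(u)+\ell^\beta k+\eps\xi,\qquad u(0)=u_0.
\]
Since $b-b^\eps$ is bounded, Girsanov's theorem gives weak existence and uniqueness in law for \eqref{eq:SPDE}. With Pinsker's inequality, it also bounds the total variation distance between the laws of $u^\eps$ and $u^{\eps,0}$ by $C\eps^{-1}e^{-1/\eps^2}$. It is therefore enough to prove \eqref{eq:LB} and \eqref{eq:UB} for $u^{\eps,0}$. Theorem \ref{thm:BD}, with $h=\ell^{-D/2}k$, gives for every ball $B\subseteq\X$ and every $M>0$
\begin{equation}\label{eq:var}
-\eps^\kappa\log\EE\exp\big(-\eps^{-\kappa}M\one_{\{u^{\eps,0}\notin B\}}\big)=\inf_k\Big\{M\,\PP(u^{\eps,k}\notin B)+\frac12\|k\|_{\Omega,\OO}^2\Big\}.
\end{equation}

The constant $\lambda$ is the least cost per unit volume that keeps the equation with unit noise on the line in a stationary state.

\begin{definition}\label{def:lambda}
An \emph{equilibrium} consists of a filtered probability space, a white noise $\eta$ on $\R^2$ for its filtration, and two progressively measurable fields $v,k$ on $\R^2$ with finite second moments, such that the law of $(\eta,v,k)$ is invariant under the translations of $\R^2$ and
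\begin{equation}\label{eq:equil}
Pv=b_0(v)+k+\eta,\qquad\text{in the sense that}\quad v=Z+G*(v+b_0(v)+k).
\end{equation}
Its \emph{cost} is $\frac12\EE\,k(0)^2$. We define $\lambda$ as the infimum of the costs of all equilibria.
\end{definition}

The choice $v=Z$, $k=-Z-b_0(Z)$ shows that $\lambda<\infty$.

\section{Coercivity and zero sets}\label{sec:det}

We give $\R\times\T$ the metric $d(z,z')=\max(|t-t'|^{1/2\sigma},|x-x'|)$. Its open balls $Q_r(z)$ have measure $4r^D$ for $r\le1/2$. A \emph{box} is a set $I\times J$, where $I\Subset(0,T)$ is an open interval and
\[
J\Subset(0,1)\text{ is an open interval if }\sigma\in\N,\qquad J=\T\text{ if }\sigma\notin\N.
\]
In both cases the restriction of $Pw$ to a box $Q$ depends only on the restriction of $w$ to $Q$. We set $Q^s\coloneqq\{z:d(z,Q^c)>s\}$.

Let $\mathcal Dw\coloneqq|\partial_x^{2\sigma}w|$ if $2\sigma\in\N$. If $2\sigma=n+a$ with $n\in\N$ and $0<a<1$, let
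\[
\mathcal Dw(t,x)^2\coloneqq\int_\R|\partial_x^nw(t,x+y)-\partial_x^nw(t,x)|^2|y|^{-1-2a}dy.
\]
By Parseval's identity, $\int_\T(\mathcal Dw)^2$ is a constant multiple of $\int_\T(Aw)^2$. The \emph{energy} of $w$ is the measure
\[
\En(w,O)\coloneqq\int_O|w|^{2\gamma}+(\partial_tw)^2+(\mathcal Dw)^2.
\]
The rescaling $w\mapsto r^{-q}w(t_0+r^{2\sigma}\cdot,x_0+r\,\cdot)$ divides the energy by $r^\nu$. The aim of this section is the following estimate, whose right-hand side contains no term in $w$.

\begin{thm}\label{thm:coercive}
Let $L\ge1$. There are $c_1,C_1>0$, depending only on $\sigma,\gamma,L$, with the following property. Let $Q$ be a box, let $s\in(0,1]$, and let $w$ be a continuous function such that on $Q$
\begin{equation}\label{eq:struct}
Pw=F+g,\qquad L^{-1}|w|^\gamma\le F\le L|w|^\gamma.
\end{equation}
If $\En(w,Q)\le c_1s^\nu$, then $\En(w,Q^s)\le C_1\int_Qg^2$.
\end{thm}

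\subsection{Proof of the coercivity estimate}

\begin{lem}\label{lem:sob}
There is $c_0>0$ such that, if $w$ is continuous, $r\le1/2$ and $|w(z)|\ge r^q$, then $\En(w,Q_r(z))\ge c_0r^\nu$.
\end{lem}

\begin{proof}
After rescaling we are on $(-1,1)^2$, with $\|w\|_\infty\ge1$ and with an energy $\En$ that we may assume finite. By \eqref{eq:embed},
\[
\|w\|_\infty\le C(\|w\|_2+\En^{1/2})\le C(\|w\|_\infty^{1-\gamma}+1)\En^{1/2}\le2C\|w\|_\infty\En^{1/2}.\qedhere
\]
\end{proof}

We first treat compactly supported functions. As in the test function method \cite{MP01}, we exploit the sign of $F$. Our test function is built from $w$ itself.

\begin{lem}\label{lem:global}
There are $\delta_0,C>0$, depending only on $\sigma,\gamma,L$, such that every continuous, compactly supported $w$ of finite energy, with $\|w\|_\infty\le\delta_0$ and satisfying \eqref{eq:struct} on $\R\times\T$, obeys $\En(w,\R\times\T)\le C\|g\|_2^2$.
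\end{lem}

\begin{proof}
Let $\En=\En(w,\R\times\T)$ and $X=\||w|^\gamma\|_2$. Since $\|Pw\|_2^2=\|\partial_tw\|_2^2+\|Aw\|_2^2$,
\begin{equation}\label{eq:EX}
\En^{1/2}\le C(X+\|g\|_2),
\end{equation}
so it suffices to show $X\le C\|g\|_2$. Let $K\ge1$ be a parameter, on which the constants below do not depend, and take $\delta_0=(2K)^{-q}$. Put $\rho=|w|^{1/q}$ and
\[
r(z)\coloneqq\max_{z'}\big(K\rho(z')-d(z,z')\big).
\]
The function $r$ is $1$-Lipschitz for $d$ and compactly supported, and $K\rho\le r\le1/2$.

\emph{Step 1: the size of $r$.} Apply Vitali's covering lemma to the balls $Q_{K\rho(z')}(z')$ with $\rho(z')>0$. We get points $z_i$ whose balls are disjoint, such that every $Q_{K\rho(z')}(z')$ lies in some $Q_{5K\rho(z_i)}(z_i)$ with $\rho(z')\le2\rho(z_i)$. If $r(z)>0$ and $z'$ attains the maximum, then $z\in Q_{K\rho(z')}(z')$ and $r(z)\le K\rho(z')$. Lemma \ref{lem:sob}, applied on the disjoint balls $Q_{\rho(z_i)}(z_i)$, now gives
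\begin{equation}\label{eq:rsize}
\|r^\beta\|_2^2\le C\sum_i(K\rho(z_i))^{2\beta+D}\le CK^\nu\En.
\end{equation}

\emph{Step 2: the test function.} For $j\in\mathbb Z$ let $\chi_j$ be the convolution of the indicator of $\{r>\frac342^j\}$ with a nonnegative mollifier, scaled so as to be supported in $Q_{2^{j-2}}(0)$. Then $\chi_j=1$ on $\{r\ge2^j\}$ and $\chi_j=0$ on $\{r\le2^{j-1}\}$. The finite sum $\phi=\sum_{j\ge j_0}2^{j\beta}\chi_j$ is smooth, nonnegative and compactly supported. It satisfies $\phi\le Cr^\beta$ everywhere, and $\phi\ge(r/2)^\beta$ on $\{r\ge2^{j_0}\}$. Where $r>0$ we have, uniformly in $j_0$,
\[
|\partial_t\phi|\le Cr^{\beta-2\sigma},\qquad|\partial_x^n\phi|\le C_nr^{\beta-n}.
\]
Fix $z=(t,x)$ with $r=r(z)>0$. Split $\phi(t,\cdot)$ by a cut-off supported in $[x-r/2,x+r/2]$ and equal to one on $[x-r/4,x+r/4]$. By the bounds above and scaling, the inner part contributes at most $Cr^{\beta-2\sigma}$ to $|A\phi(z)|$. By \eqref{eq:tail}, the outer part contributes at most $Cr^{-2\sigma}\mathcal M\phi(z)$, where $\mathcal M$ is the Hardy--Littlewood maximal operator in the variable $x$. Therefore, with $P^*=-\partial_t-A$,
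\[
r^{2\sigma}|P^*\phi|\le C\mathcal M(r^\beta).
\]

\emph{Step 3: absorption.} We have $|w|=|w|^\gamma\rho^{2\sigma}\le K^{-2\sigma}|w|^\gamma r^{2\sigma}$. Since $\mathcal M$ is bounded on $L^2$,
\[
\int F\phi=\int wP^*\phi-\int g\phi\le C(K^{-2\sigma}X+\|g\|_2)\|r^\beta\|_2.
\]
As $j_0\to-\infty$, the left-hand side increases to at least $cK^\beta X^2$, because $r^\beta\ge K^\beta|w|^\gamma$. By \eqref{eq:rsize} and \eqref{eq:EX},
\[
X^2\le CK^{D/2}(K^{-2\sigma}X+\|g\|_2)(X+\|g\|_2).
\]
Now $D/2-2\sigma=1/2-\sigma<0$, so we can fix $K$ with $CK^{1/2-\sigma}\le1/2$. Then $X^2\le C'\|g\|_2(X+\|g\|_2)$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coercive}]
We use Widman's hole-filling argument \cite{Wi71}, with a step adapted to the energy. Put $e(a)=\En(w,Q^a)$ and $Y=\int_Qg^2$. Given $a\ge0$ with $e(a)>0$, let $h=h(a)=(2e(a)/c_0)^{1/\nu}$. If $c_1$ is small, then $h\le1/2$ and $h^q\le\delta_0$. By Lemma \ref{lem:sob}, $|w|<h^q$ on $Q^{a+h}$, and thus
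\begin{equation}\label{eq:hw}
h^{-4\sigma}w^2\le|w|^{2\gamma}\quad\text{on }Q^{a+h}.
\end{equation}
We claim that
\begin{equation}\label{eq:hole}
e(a+2h)\le C\big(Y+e(a)-e(a+2h)\big).
\end{equation}
We may assume $Q^{a+2h}\ne\emptyset$. Take a cut-off $0\le\zeta\le1$ supported in $Q^{a+h}$ and equal to one on $Q^{a+2h}$, with $|\partial_t\zeta|\le Ch^{-2\sigma}$ and $|\partial_x^n\zeta|\le C_nh^{-n}$. Let $\Gamma=Q^{a+h}\setminus Q^{a+2h}$.

If $\sigma\notin\N$ we take $\zeta$ independent of $x$, so that $[P,\zeta]w=w\,\partial_t\zeta$. If $\sigma\in\N$, the commutator also contains the terms $\partial_x^n\zeta\,\partial_x^{2\sigma-n}w$, $1\le n\le2\sigma$. They are supported in two strips of width $h$ inside $\Gamma$, and on an interval of length $h$ the $L^2$ norms satisfy $h^{-n}\|\partial_x^{2\sigma-n}w\|\le C(\|\partial_x^{2\sigma}w\|+h^{-2\sigma}\|w\|)$. In both cases \eqref{eq:hw} gives $\|[P,\zeta]w\|_2^2\le C\En(w,\Gamma)$. Hence
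\[
P(\zeta w)=\zeta^\gamma F+\tilde g,\qquad\tilde g=\zeta g+(\zeta-\zeta^\gamma)F+[P,\zeta]w,\qquad\|\tilde g\|_2^2\le C(Y+\En(w,\Gamma)).
\]
Lemma \ref{lem:global} applied to $\zeta w$ proves \eqref{eq:hole}.

By \eqref{eq:hole}, $e(a+2h)\le\frac C{C+1}(e(a)+Y)$. So there are $C_1$ and $\theta<1$ such that $e(a+2h)\le\theta e(a)$ whenever $e(a)>C_1Y$. Set $a_0=0$, and $a_{n+1}=a_n+2h(a_n)$ as long as $e(a_n)>C_1Y$. Then $e(a_n)\le\theta^ne(0)$, and therefore $a_n\le Ce(0)^{1/\nu}\le s$ if $c_1$ is small. If the iteration stops, then $e(s)\le C_1Y$. If it does not, then $e(s)=0$.
\end{proof}

\subsection{Zero sets of solutions}
The upper bound will only detect the boxes contained in $N_\varphi$. The next result shows that nothing is lost.

\begin{prop}\label{prop:zero}
Assume (H) with $c_\pm>0$, and let $\varphi\in\Sigma$. There are at most countably many disjoint boxes contained in $N_\varphi$ that cover it up to a null set.
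\end{prop}

For $\sigma\notin\N$ we need a uniqueness property of the kind discovered by Havin for one-dimensional Riesz potentials; see \cite{HJ94,Iz07}. We prove the version that we use, by means of the extension of \cite{CS07}.

\begin{lem}\label{lem:havin}
Let $\sigma\notin\N$, and let $\alpha\in(0,1)$ with $2\sigma+\alpha\notin\N$. If $v\in C^{2\sigma+\alpha}(\T)$ is real and $v=Av=0$ on a set of positive measure, then $v\equiv0$.
\end{lem}

\begin{proof}
Let $E_1=\{v'=0\}$ and $E=E_1\cap\{Av=0\}$. Since $v'=0$ a.e.\ on $\{v=0\}$, we have $|E|>0$. Suppose that $v$ is not constant. Put $m=2\sigma-1>0$ and, for $y>0$,
\[
U(x,y)=c\int_\R\frac{y^{2\sigma}\,v(x+h)}{(h^2+y^2)^{\sigma+1/2}}\,dh,\qquad f=U_x-iU_y,
\]
where $c$ normalizes the kernel to have mass one. A direct computation gives $\Delta U=\frac myU_y$, that is,
\begin{equation}\label{eq:dbar}
(\partial_x+i\partial_y)f=\frac my\,U_y.
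\end{equation}
The kernel is even and has a finite first moment. The substitution $h=yh'$ then shows that $f$ is bounded, and that $U_x\to v'$ and $U_y\to0$ as $y\to0$. We estimate $J(y)\coloneqq\int_\T\log|f(x,y)|\,dx$ in two ways.

At a.e.\ $x\in E_1$ the derivatives of $v$ of orders $1,\dots,\lfloor2\sigma+\alpha\rfloor$ all vanish. At such a point $V(h)=v(x+h)-v(x)$ satisfies $|V(h)|\le C\min(1,|h|^{2\sigma+\alpha})$. Cutting $V$ off near zero and passing to the limit in \eqref{eq:tail}, we get $Av(x)=a_\sigma\int V(h)|h|^{-1-2\sigma}dh$. Differentiation of the kernel gives
\[
U_x=O(y^{m+\alpha}),\qquad U_y=2\sigma c\,y^m\int V(h)|h|^{-1-2\sigma}dh+O(y^{m+\alpha}).
\]
Since $a_\sigma\neq0$, for $y\le1$ we have $|f|\le Cy^m$ a.e.\ on $E_1$ and $|f|\le Cy^{m+\alpha}$ a.e.\ on $E$. Thus
\begin{equation}\label{eq:Jup}
J(y)\le C-(m|E_1|+\alpha|E|)\log(1/y).
\end{equation}

On the other hand, $f\not\equiv0$, and $|\bar\partial f|\le\frac m{2y}|f|$ by \eqref{eq:dbar}. By the similarity principle \cite[Chapter III]{Ve62}, $f$ is locally the product of a holomorphic function and a continuous function without zeros. So its zeros are isolated, of finite order and of positive index. It follows that $J$ is continuous. It also follows that the winding number $n(y)$ of $f(\cdot,y)$, defined outside a discrete set of values of $y$, is nonincreasing, hence bounded below on $(0,1]$. Divide \eqref{eq:dbar} by $f$, take imaginary parts and integrate in $x$. Outside the discrete set,
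\[
J'(y)=\frac my\int_\T\frac{U_y^2}{|f|^2}\,dx-2\pi n(y).
\]
The integrand is at most one, and it tends to zero outside $E_1$ as $y\to0$. Hence $J'(y)\le(m|E_1|+o(1))/y$, and so $J(y)\ge-(m|E_1|+o(1))\log(1/y)$. This contradicts \eqref{eq:Jup}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:zero}]
By the smoothing property of $e^{tA}$, $\varphi_t$ is bounded in $C^1$, locally uniformly in $t>0$. Then $b(\varphi_t)$ is locally bounded in $C^\gamma$, and $\varphi_t$ in $C^{2\sigma+\alpha}$ for $\alpha<\gamma$. In particular $\partial_t\varphi=A\varphi+b(\varphi)$ is locally bounded for $t>0$.

\emph{Case $\sigma\notin\N$.} Almost everywhere on $N_\varphi$ we have $\partial_t\varphi=0$, hence $A\varphi=0$. By Fubini's theorem and Lemma \ref{lem:havin}, $N_\varphi$ coincides up to a null set with $\mathcal T\times\T$, where $\mathcal T=\{t:\varphi_t\equiv0\}$. If $t<t'$ belong to $\mathcal T$ and $t'-t$ is small enough, then $\varphi$ is uniformly small on $[t,t']\times\T$, and
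\[
0=\int_\T(\varphi_{t'}-\varphi_t)=\int_t^{t'}\!\!\int_\T b(\varphi)\ge c\int_t^{t'}\!\!\int_\T|\varphi|^\gamma.
\]
So $[t,t']\subseteq\mathcal T$. Therefore $\mathcal T$ is a finite union of intervals and points.

\emph{Case $\sigma\in\N$.} By Lebesgue's theorem for the doubling metric $d$, it suffices to show that every $d$-density point $z_0=(t_0,x_0)\in(0,T)\times(0,1)$ of $N_\varphi$ is an interior point. Let $\varphi^r=r^{-q}\varphi(t_0+r^{2\sigma}\cdot,x_0+r\,\cdot)$, so that $|P\varphi^r|\le C|\varphi^r|^\gamma$. Let $m(r)$ be the supremum of $|\varphi^r|$ on $(-1,1)^2$.

Here $P$ is a parabolic differential operator. Its interior $L^2$ estimate bounds the norm of $\varphi^r$ on $(-1,1)^2$, in the space on the left of \eqref{eq:embed}, by $C(m(2r)+m(2r)^\gamma)$. As $r\to0$, every point of the square is within distance $o(1)$ of a zero of $\varphi^r$ in the square. By \eqref{eq:embed}, $m(r)\le o(1)(1+m(2r))$. Hence $m(r)\to0$ along $r=2^{-n}$, and along this sequence $\En(\varphi,Q_r(z_0))=o(r^\nu)$. Theorem \ref{thm:coercive}, with $Q=Q_r(z_0)$, $s=r/2$, $F=b(\varphi)$ and $g=0$, shows that $\varphi$ vanishes near $z_0$.
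\end{proof}

\section{Main result}\label{sec:main}

The change of sign $u\mapsto-u$ replaces $c_\pm$ by $-c_\mp$ and preserves $\lambda$. So, when $c_+c_->0$, we may assume $c_\pm>0$.

\subsection{The sign of $\lambda$}

\begin{prop}\label{prop:sign}
We have $\lambda>0$ if and only if $c_+c_->0$.
\end{prop}

\begin{proof}
\emph{Case $c_\pm>0$.} Take an equilibrium, and put $a^2=\EE\,k(0)^2$ and $F=b_0(v)+k$. Since $\int G=1$, taking expectations in \eqref{eq:equil} gives $\EE F(0)=0$. Hence $\EE|v(0)|^\gamma\le Ca$ and $\EE|F(0)|\le2a$. By \eqref{eq:equil} and variation of constants,
\[
v(1,0)=(p_1*v(0,\cdot))(0)+\mathcal N+\int_0^1(p_{1-s}*F(s,\cdot))(0)\,ds,
\]
where $\mathcal N=\int_0^1\int_\R p_{1-s}(y)\,\eta(ds\,dy)$. The first term is $\mathcal F_0$-measurable, and $\mathcal N$ is a nondegenerate centred Gaussian variable independent of $\mathcal F_0$. Since $\EE|x+\mathcal N|^\gamma\ge\EE|\mathcal N|^\gamma$ for every $x\in\R$, we get $\EE|\mathcal N|^\gamma\le C(a+a^\gamma)$. So $a$ is bounded away from zero.

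In the other cases we use that $\mu\,\EE\,Y_\mu(0)^2\to0$ as $\mu\to0$, by \eqref{eq:Y}.

\emph{Case $c_+c_-=0$.} Say $c_-=0$. Take $v=Y_\mu-M$ and $k=-\mu Y_\mu-b_0(v)$. The cost tends to zero when $M\to\infty$ and then $\mu\to0$.

\emph{Case $c_+<0<c_-$.} On the canonical space of $\eta$, identify $X\in\mathcal H\coloneqq L^2(\Omega,\mathcal F_0)$ with the stationary adapted field formed by its shifts. The maps $X\mapsto\int p_t(x)X(-t,-x)\,dx$ form a strongly continuous semigroup on $\mathcal H$, with generator $-P$. They are contractions, by the spectral theorem and $|\hat p_t|\le1$. So $P$ is maximal monotone. Since $b_0$ is decreasing, $X\mapsto-b_0(Y_\mu+X)$ is monotone and continuous on all of $\mathcal H$. The sum of the two operators is then maximal monotone \cite[Chapter II]{Br73}, and there is $X$ with
\[
\mu X+PX=b_0(Y_\mu+X).
\]
Thus $v=Y_\mu+X$ and $k=-\mu v$ form an equilibrium. The product $Xb_0(Y_\mu+X)$ is nonpositive when $|X|>|Y_\mu|$. So $\mu^2\EE X^2\le C\mu\,\EE|Y_\mu|^{1+\gamma}\to0$, and the cost tends to zero.

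\emph{Case $c_-<0<c_+$.} We first find $\psi\in C(\T)$, not identically zero, with $-A\psi=b_0(\psi)$. The primitive $\Psi=\int_0^\cdot b_0$ is convex, coercive and positive outside the origin. Let $\chi_0$ maximize $\mathcal B(\chi)=\min_{a\in\R}\int_\T\Psi(\chi+a)$ over the ball
\[
\Big\{\chi:\int_\T\chi=0,\ \|(-A)^{1/2}\chi\|_{L^2(\T)}\le1\Big\},
\]
which is compact in $C(\T)$. Let $\psi=\chi_0+a$ with the optimal $a$. Then $\psi\not\equiv0$ and $\int b_0(\psi)=0$. By convexity, $\mathcal B(\chi)\ge\mathcal B(\chi_0)+\int b_0(\psi)(\chi-\chi_0)$. So $\chi_0$ also maximizes $\int b_0(\psi)\chi$ over the ball, and $-A\psi$ is a positive multiple of $b_0(\psi)$. Multiplying $\psi$ by a positive constant, we make this multiple equal to one.

Take any equilibrium $(v,k)$, and add to all the $\sigma$-algebras an independent variable $\Xi$, uniform on $\T$. The stationary field $\psi^M(t,x)=M^q\psi(\Xi+x/M)$ solves $P\psi^M=b_0(\psi^M)$. Put
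\begin{equation}\label{eq:ff}
f=v+b_0(v)+k,\qquad f'=(1-\mu)Y_\mu,
\end{equation}
so that $v=Z+G*f$ and $Y_\mu=Z+G*f'$. Let $F=f\one_{\{\psi^M=0\}}+f'\one_{\{\psi^M\ne0\}}$ and $V=Z+G*F$. Then $\psi^M+V$ is an equilibrium, with control
\[
k^M=F-V-b_0(\psi^M+V)+b_0(\psi^M).
\]
Let $M\to\infty$. For each $y$, the probability that exactly one of $\psi(\Xi)$ and $\psi(\Xi-y/M)$ vanishes tends to zero. Since $G\in L^1$, $V(0)$ converges in $L^2$ to $v(0)$ on $\{\psi(\Xi)=0\}$ and to $Y_\mu(0)$ on the complement. On the complement $|\psi^M(0)|\to\infty$, and $b_0'$ vanishes at infinity. So $k^M(0)$ converges in $L^2$ to $k(0)$ on the first event and to $-\mu Y_\mu(0)$ on the second. Letting $\mu\to0$ and optimizing over $(v,k)$ gives $\lambda\le|\{\psi=0\}|\,\lambda$. As $|\{\psi=0\}|<1$, we conclude that $\lambda=0$.
\end{proof}

\subsection{A preliminary lemma}
The next lemma bounds from below the cost of staying close to zero on a box. We work on the canonical space of $\eta$.

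\begin{lem}\label{lem:cost}
Assume (H) with $c_\pm>0$. Let $\varphi\in\Sigma$, let $Q\subseteq N_\varphi$ be a box, and let $M_0,\theta>0$. The following holds for all sufficiently small $\delta>0$. Suppose that, along a sequence $\eps\to0$, the controls $k=k^\eps$ vanish after the first time at which $\|u^{\eps,k}_t-\varphi_t\|_\infty\ge\delta$, and that
\begin{equation}\label{eq:hyp}
\ell^{-8\beta}\,\PP(u^{\eps,k}\notin B_\delta(\varphi))+\frac12\|k\|_{\Omega,\OO}^2\le M_0.
\end{equation}
Then $\liminf\frac12\|k\|_{\Omega,Q}^2\ge\lambda|Q|-\theta$.
\end{lem}

\begin{proof}
Fix an open rectangle $R=I\times J\Subset Q$ with $J\Subset(0,1)$ and $\lambda|Q\setminus R|\le\theta/2$. Fix $s\in(0,1]$ with $R\subseteq Q^s$. We will choose a large integer $n$, then $\delta$ small, and then let $\eps\to0$. The constants $C$ do not depend on $n,\delta,\eps$, and the constants $C_n$ do not depend on $\delta,\eps$.

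\emph{Step 1: energy bound.} Let $u=u^{\eps,k}$ and $w=u-\ell^qZ^\eps$. By \eqref{eq:Zeps},
\begin{equation}\label{eq:w}
Pw=b^\eps(u)+\ell^\beta(k+Z^\eps)\eqqcolon b(w)+\ell^\beta g.
\end{equation}
By (H), $|g|\le|k|+C(1+|Z^\eps|)$, and so $\|g\|_{\Omega,\OO}\le C$. Apply \eqref{eq:maxreg} to $w-\varphi$, which coincides with $w$ on $Q$. We obtain
\begin{equation}\label{eq:rough}
\En(w,Q)\le C\big(\|w-\varphi\|_\infty^{2\gamma}+\|w-\varphi\|_\infty^2+\ell^{2\beta}\|g\|_2^2\big).
\end{equation}

Let $\mathcal G$ be the event that $u\in B_\delta(\varphi)$ and $\|\ell^qZ^\eps\|_\infty\le\delta$. By \eqref{eq:hyp} and Lemma \ref{lem:Z}, $\PP(\mathcal G^c)\le C\ell^{8\beta}$ for small $\eps$. Since the control vanishes after the exit time, Gronwall's lemma gives $\|u\|_\infty+\|w\|_\infty\le C(1+\|W_A\|_\infty)$. Hence
\begin{equation}\label{eq:bad}
\EE\big[(1+\|u\|_\infty^2+\|w\|_\infty^2)\one_{\mathcal G^c}\big]\le C\ell^{4\beta}.
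\end{equation}

We claim that $\En(w,Q^s)\le C\ell^{2\beta}\|g\|_2^2$ on $\mathcal G$. On this event $\|w-\varphi\|_\infty\le2\delta$. If $\ell^{2\beta}\|g\|_2^2\ge\delta^{2\gamma}$, the claim follows from \eqref{eq:rough}. Otherwise \eqref{eq:rough} gives $\En(w,Q)\le C\delta^{2\gamma}$. Moreover $b(w)$ is comparable to $|w|^\gamma$ on $Q$, because $|w|\le2\delta$ there. For small $\delta$ the claim then follows from Theorem \ref{thm:coercive}. Using \eqref{eq:rough} and \eqref{eq:bad} on $\mathcal G^c$, we conclude that
\begin{equation}\label{eq:energy}
\EE\,\En(w,Q^s)\le C\ell^{2\beta}.
\end{equation}

On $\mathcal G\times Q$ we have $|w|\le(2\delta)^{1-\gamma}|w|^\gamma$. There we also have $|b(u)-b_0(u)|\le o_\delta(1)|u|^\gamma$ and $|u|^\gamma\le|w|^\gamma+\ell^\beta|Z^\eps|^\gamma$. By \eqref{eq:bad} and \eqref{eq:energy}, there is a function $\omega(\delta)>0$, vanishing as $\delta\to0$, such that for small $\eps$
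\begin{equation}\label{eq:small}
\|w\|_{\Omega,Q^s}+\|b^\eps(u)-b_0(u)\|_{\Omega,Q^s}\le\omega(\delta)\ell^\beta.
\end{equation}

\emph{Step 2: cut-off.} Take $\zeta_1,\dots,\zeta_n\in C_c^\infty(R;[0,1])$ such that the sets $\Gamma_i=\{0<\zeta_i<1\}$ are disjoint and $|R\cap\{\zeta_i<1\}|\le1/n$. By \eqref{eq:energy} there is a deterministic index $i$, depending on $\eps$, with
\begin{equation}\label{eq:slice}
\EE\int_{\Gamma_i}|w|^{2\gamma}\le C\ell^{2\beta}/n.
\end{equation}
Let $\zeta=\zeta_i$, and define on $R$
\begin{equation}\label{eq:khat}
\hat k=\ell^{-\beta}P(\zeta w)-b_0(Z_\ell+\ell^{-q}\zeta w)-Z_\ell.
\end{equation}
By \eqref{eq:w}, $\hat k=\zeta k+e_1+e_2+e_3$, where
\begin{align*}
e_1&=\ell^{-\beta}[P,\zeta]w+\ell^{-\beta}\zeta\,(b^\eps(u)-b_0(u)),\\
e_2&=\zeta\,\big(b_0(Z^\eps+\ell^{-q}w)-b_0(Z_\ell+\ell^{-q}w)+Z^\eps-Z_\ell\big),\\
e_3&=\zeta\, b_0(Z_\ell+\ell^{-q}w)-b_0(Z_\ell+\ell^{-q}\zeta w)-(1-\zeta)Z_\ell.
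\end{align*}
The commutator $[P,\zeta]$ has order $2\sigma-1$ in $x$ and only involves the values of $w$ on $Q^s$. By interpolation,
\[
\int_R([P,\zeta]w)^2\le\frac1n\En(w,Q^s)+C_n\int_{Q^s}w^2.
\]
Thus $\|e_1\|_{\Omega,R}\le Cn^{-1/2}+C_n\omega(\delta)$, by \eqref{eq:energy} and \eqref{eq:small}. Next, $\|e_2\|_{\Omega,R}\to0$ by Lemma \ref{lem:Z}, since $b_0$ is $\gamma$-H\"older. Finally,
\[
|e_3|\le C(1+|Z_\ell|)\one_{\{\zeta<1\}}+C\ell^{-\beta}|w|^\gamma\one_{\Gamma_i},
\]
so that $\|e_3\|_{\Omega,R}\le Cn^{-1/2}$ by \eqref{eq:slice}.

\emph{Step 3: construction of an equilibrium.} Let $\mathbb L\subseteq\R^2$ be the lattice generated by the sides of $R$. For $j\in\mathbb L$ let $\tau_j$ be the shift of $\Omega$ that replaces $\eta_\ell$ by $\eta_\ell(\cdot+j)$. Define an adapted field on $\R^2$ by
\[
\bar w(z+j)=(\zeta w)(z)\circ\tau_j,\qquad z\in\overline R,\quad j\in\mathbb L.
\]
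Define $\bar k$ on $\R^2$ by formula \eqref{eq:khat}, with $\bar w$ in place of $\zeta w$ and with $P$ acting on the line. For $t\in I$, the field $\bar w$ and the $1$-periodic extension of $\zeta w$ agree on a neighbourhood of $\overline J$ that depends only on $\zeta$. By \eqref{eq:tail}, for $(t,x)\in R$,
\[
|\bar k-\hat k|(t,x)\le C_n\ell^{-\beta}\int_\R\frac{(|\bar w|+|\zeta w|)(t,y)}{(1+|y|)^{1+2\sigma}}\,dy.
\]
Hence $\|\bar k-\hat k\|_{\Omega,R}\le C_n\omega(\delta)$, by \eqref{eq:small}.

Let $v'$ and $k'$ be the fields such that $v'_\ell=Z_\ell+\ell^{-q}\bar w$ and $k'_\ell=\bar k$. By construction $(P+1)(v'-Z)=v'+b_0(v')+k'$. We may convolve this identity with $G$, one cell at a time, because the tails in \eqref{eq:tail} are summable. This gives \eqref{eq:equil} almost everywhere. The law of $(\eta,v',k')$ is invariant under the rescaled lattice. Translate the three fields and the filtration by an independent vector, uniform on a cell and measurable at all times. The result is an equilibrium with cost $\|\bar k\|_{\Omega,R}^2/(2|R|)$. Therefore
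\[
\sqrt{2\lambda|R|}\le\|\bar k\|_{\Omega,R}\le\|k\|_{\Omega,Q}+Cn^{-1/2}+C_n\omega(\delta)+o(1)
\]
as $\eps\to0$. It remains to take $n$ large and then $\delta$ small.
\end{proof}

\subsection{Proof of Theorem \ref{thm:LDP}}
By Lemmas \ref{lem:criterion} and \ref{lem:conc} and Proposition \ref{prop:sign}, we only have to check \eqref{eq:LB} and \eqref{eq:UB} for $u^{\eps,0}$. Fix $\varphi\in\Sigma$, and write $N=N_\varphi$ and $N^c=\OO\setminus N$.

\begin{proof}[Proof of the lower bound]
Take an equilibrium $(\eta,v,k)$, work on its probability space, and fix $\mu>0$. With $f,f'$ as in \eqref{eq:ff}, put $F=f_\ell\one_N+f'_\ell\one_{N^c}$ on $\OO$. Extend $F$ periodically in $x$, and by zero for $t<0$. Let
\[
V(t,x)=Z^\eps(t,x)+\int_{\R^2}G(s,y)F(t-\ell^{2\sigma}s,x-\ell y)\,ds\,dy.
\]
Then $P(\ell^qV)=\eps\xi+\ell^\beta(F-V)$ and $V(0)=0$. So $\varphi+\ell^qV=u^{\eps,k^\eps}$ for the control
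\[
k^\eps=F-V-\ell^{-\beta}\big(b^\eps(\varphi+\ell^qV)-b(\varphi)\big).
\]
The heat kernel of the torus belongs to $L^2(\OO)$, so Lemma \ref{lem:Z} gives $\|\ell^qV\|_\infty\le C\eps\|W_A\|_\infty+C\ell^\beta\|F\|_2$. Hence $\PP(u^{\eps,k^\eps}\notin B_\delta(\varphi))\to0$ for every $\delta>0$.

We now compute the cost. View $N$ and $N^c$ as subsets of $[0,T]\times[0,1)\subseteq\R^2$. Since $v=Z+G*f$, Minkowski's inequality gives
\[
\|V-v_\ell\|_{\Omega,N}\le\|Z^\eps-Z_\ell\|_{\Omega,\OO}+C\int|G(s,y)|\,\big|N\setminus(N+(\ell^{2\sigma}s,\ell y))\big|^{1/2}ds\,dy.
\]
This tends to zero, by Lemma \ref{lem:Z} and the continuity of translations in $L^1$. In the same way $\|V-(Y_\mu)_\ell\|_{\Omega,N^c}\to0$.

By (H), the functions $y\mapsto\ell^{-\beta}(b(\varphi(z)+\ell^qy)-b(\varphi(z)))$ vanish at zero and have modulus of continuity $C(r^\gamma+r)$, uniformly in $z$ and $\ell\le1$. As $\ell\to0$ they converge pointwise to $b_0$ if $z\in N$. They converge to zero if $z\in N^c$, since $b$ is Lipschitz near $\varphi(z)$ and $q>\beta$. The laws of $v_\ell(z)$ and $(Y_\mu)_\ell(z)$ do not depend on $\ell$ or $z$. By dominated convergence,
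\[
\|k^\eps-k_\ell\|_{\Omega,N}\to0,\qquad\|k^\eps+\mu(Y_\mu)_\ell\|_{\Omega,N^c}\to0.
\]
Therefore
\[
\frac12\|k^\eps\|_{\Omega,\OO}^2\to a\coloneqq\frac12|N|\,\EE\,k(0)^2+\frac12|N^c|\,\mu^2\EE\,Y_\mu(0)^2.
\]
By \eqref{eq:var} with $M>a$,
\[
\PP(u^{\eps,0}\in B_\delta(\varphi))+e^{-M\eps^{-\kappa}}\ge e^{-(a+o(1))\eps^{-\kappa}}.
\]
We obtain \eqref{eq:LB} by letting $\mu\to0$ and optimizing over the equilibrium.
\end{proof}

\begin{proof}[Proof of the upper bound]
There is nothing to prove if $\lambda|N|=0$, so by Proposition \ref{prop:sign} we may assume $c_\pm>0$. Fix $\theta>0$. By Proposition \ref{prop:zero} there are disjoint boxes $Q_1,\dots,Q_m\subseteq N$ with $\lambda\sum_j|Q_j|\ge\lambda|N|-\theta$. Let $\delta$ be so small that Lemma \ref{lem:cost} applies to each of them, with $M_0=\lambda T+1$ and with $\theta/m$ in place of $\theta$.

Put $s_\eps=-\eps^\kappa\log\PP(u^{\eps,0}\in B_\delta(\varphi))$. We show that $\liminf s_\eps\ge\lambda|N|-2\theta$. It is enough to consider a sequence $\eps\to0$ along which $s_\eps\le\lambda T$. The left-hand side of \eqref{eq:var} is at most $s_\eps$ for every $M$. Taking $M=\ell^{-8\beta}$, we find controls $k$ with
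\[
\ell^{-8\beta}\,\PP(u^{\eps,k}\notin B_\delta(\varphi))+\frac12\|k\|_{\Omega,\OO}^2\le s_\eps+\eps.
\]
Set $k=0$ after the first time at which $\|u_t^{\eps,k}-\varphi_t\|_\infty\ge\delta$. This leaves the probability unchanged and does not increase the norm. Lemma \ref{lem:cost} then gives
\[
\liminf s_\eps\ge\sum_{j=1}^m\liminf\frac12\|k\|_{\Omega,Q_j}^2\ge\lambda|N|-2\theta.
\]
Since $\theta$ is arbitrary, \eqref{eq:UB} follows.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Selection by vanishing noise}
Let $c_+c_->0$ and $\Sigma_0\coloneqq\{\varphi\in\Sigma:|N_\varphi|=0\}$. This is the zero set of the action functional \eqref{eq:action}, so it is compact and nonempty. For every $\delta>0$ there is $c>0$ such that, for small $\eps$,
\[
\PP(\operatorname{dist}(u^\eps,\Sigma_0)\ge\delta)\le\exp(-c\,\eps^{-\kappa}).
\]
Thus every zero-noise limit is concentrated on solutions that vanish only on a null set. This criterion needs no order structure, and it applies also for $\sigma>1$, where there is no comparison principle.

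\subsection{Waiting times}
Let $b(u)=|u|^\gamma$, $u_0=0$ and $\sigma\le1$. As for the classical heat equation \cite{AE86}, the set $\Sigma$ consists of the functions
\[
\varphi^\tau(t,x)=\big((1-\gamma)(t-\tau)_+\big)^{1/(1-\gamma)},\qquad\tau\in[0,T].
\]
Indeed, the heat kernel is positive, so a solution $\varphi$ vanishes up to some time $\tau$ and is positive afterwards. The inequalities $\max\varphi_t\le\int_\tau^t(\max\varphi_s)^\gamma ds$ and $\min\varphi_t\ge\int_\tau^t(\min\varphi_s)^\gamma ds$ then give $\varphi=\varphi^\tau$.

Hence $S(\varphi^\tau)=\lambda\tau$, and for every $a>0$
\[
\lim_{\eps\to0}\eps^\kappa\log\PP(\|u^\eps\|_\infty\le a)=-\lambda\Big(T-\frac{a^{1-\gamma}}{1-\gamma}\Big)_+.
\]
This is the infinite-dimensional counterpart of the formula of \cite{GHR01}. For the heat equation $\kappa=6(1-\gamma)/(3+\gamma)$, to be compared with $2(1-\gamma)/(1+\gamma)$ for the ordinary differential equation.

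\subsection{Dead cores}
Let $b(u)=|u|^\gamma$, $\sigma=1$ and $u_0\le0$. The only nonpositive element of $\Sigma$ is $-\psi$, where $\psi\ge0$ solves the equation with strong absorption
\[
\partial_t\psi=\partial_x^2\psi-\psi^\gamma,\qquad\psi(0)=-u_0.
\]
The set $N_\psi$ is the \emph{dead core} of $\psi$, a region bounded by a free boundary \cite{BS84}. Apply the lower bound to the open set $\{\max\varphi<\delta\}$, which contains $-\psi$, and the upper bound to the closed set $\{\max\varphi\le\delta\}$. Since $S$ has compact sublevels,
\[
\lim_{\delta\to0}\limsup_{\eps\to0}\eps^\kappa\log\PP\big(\max_\OO u^\eps\le\delta\big)=-\lambda|N_\psi|,
\]
and the same holds with $\liminf$. So the probability that $u^\eps$ stays essentially nonpositive is governed by the space-time area of the dead core.

\end{document}
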